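\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\six}{\mathbf{3}_6}

\title[Chain link surgeries with at most two half-twists]{On chain link surgeries with at most two half-twists bounding rational homology balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which of the integral chain link surgeries $Y^t_{\ba}$ with $|t|\le 2$ bound rational homology balls. This settles the case that Brejevs and Simone left open for $|t|=1$, and carries the classification beyond $L$-spaces. The new balls come from surgeries on links in the 3-torus, and the new obstruction from a gauge-theoretic bound on Casson--Gordon invariants. We also obtain partial results for $|t|\ge3$, and find infinitely many $\chi$-ribbon 3-braid links $B^t_{\ba}$ that are not quasi-alternating.
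\end{abstract}
\maketitle

\section{Introduction}

Problem~4.5 in Kirby's list~\cite{kirby} asks which rational homology 3-spheres ($\QQ S^3$s) bound smooth rational homology 4-balls ($\QQ B^4$s). Complete answers are known for several families of $L$-spaces, where Donaldson's theorem and Heegaard Floer $d$-invariants are effective. In this article we study the problem for double branched covers of 3-braid closures. We finish the $L$-space case and then settle the next one, in which those obstructions turn out to be insufficient.

\subsection{Surgeries on twisted chain links}
Let $\ba=(a_1,\dots,a_n)$ be a string of integers with all $a_i\ge2$ and some $a_j\ge3$. Following~\cite{BS}, we write $B^t_{\ba}$ for the closure of the 3-braid
\[
(\sigma_1\sigma_2)^{3t}\,\sigma_1\sigma_2^{2-a_1}\cdots\sigma_1\sigma_2^{2-a_n}
\]
and $Y^t_{\ba}$ for its double branched cover. This is a $\QQ S^3$, and for $n\ge2$ it is the $(-a_1,\dots,-a_n)$-surgery on the $n$-component chain link with $t$ half-twists. By~\cite{baldwin}, $Y^t_{\ba}$ is an $L$-space, and $B^t_{\ba}$ is quasi-alternating (QA), exactly when $|t|\le1$.

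The known results are due to Simone and to Brejevs and Simone. They involve explicit sets of strings $\cS_i=\cS_{ia}\cup\dots\cup\cS_{ie}$ for $i=1,2$, their duals $\cS_i^*$, and a three-element set $\mathcal{O}$ containing $\six=(3,3,3,3,3,3)$. We recall these sets in Section~\ref{sec:strings}; see Remark~\ref{rem:short} for a small correction to the printed lists.

\begin{thm}[\cite{simone1,BS}]\label{thm:known}\hfill
\begin{enumerate}
\item $Y^0_{\ba}$ bounds a $\QQ B^4$ if and only if $\ba\in\cS_2\cup\cS_2^*$. If $\ba\in\cS_{2c}$, then $Y^t_{\ba}$ bounds a $\QQ B^4$ for all even $t$.
\item For $\ba\ne\six$, $Y^{-1}_{\ba}$ bounds a $\QQ B^4$ if and only if $\ba\in\cS_1\cup(\cS_1^*\setminus\cS_{1a}^*)$.
\item Suppose $Y^t_{\ba}$ bounds a $\QQ B^4$. If $t$ is even, then $\ba\in\cS_2\cup\cS_2^*$. If $t$ is odd, then $\ba\in\cS_1\cup\cS_1^*\cup\mathcal{O}$, and moreover $\ba\notin\cS_{1a}$ when $t>0$.
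\end{enumerate}
\end{thm}

Brejevs and Simone ask in~\cite[Section~1.3]{BS} whether $Y^{\pm1}_{\six}$ bounds a $\QQ B^4$. They also ask whether any $Y^t_{\ba}$ with $|t|\ge2$ and $\ba\notin\cS_{2c}$ does. Our main result answers both questions.

\begin{thm}\label{thm:main}\hfill
\begin{enumerate}
\item $Y^{-1}_{\ba}$ bounds a $\QQ B^4$ if and only if $\ba\in\cS_1\cup(\cS_1^*\setminus\cS_{1a}^*)\cup\{\six\}$.
\item $Y^{1}_{\ba}$ bounds a $\QQ B^4$ if and only if $\ba\in(\cS_1\setminus\cS_{1a})\cup\cS_1^*\cup\{\six\}$.
\item $Y^{-2}_{\ba}$ bounds a $\QQ B^4$ if and only if $\ba\in\cS_2\cup(\cS_2^*\setminus\cS_{2e}^*)$.
\item $Y^{2}_{\ba}$ bounds a $\QQ B^4$ if and only if $\ba\in(\cS_2\setminus\cS_{2e})\cup\cS_2^*$.
\end{enumerate}
\end{thm}

Our methods also apply to chain links with more twisting.

\begin{thm}\label{thm:more}\hfill
\begin{enumerate}
\item $Y^{-3}_{\ba}$ bounds a $\QQ B^4$ for every $\ba\in\cS_1\cup\{\six\}$.
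\item $Y^t_{\ba}$ bounds a $\QQ B^4$ if: $\ba\in\cS_{1a}$ and $t\in\{-5,-7,-9\}$; $\ba\in\cS_{1b}$ and $t=-5$; $\ba\in\cS_{2a}$ and $t=\pm4$; or $\ba\in\cS_{2e}$ and $t\in\{-4,-6\}$.
\item If $\ba\in\cS_{2e}$ and $t>0$ is even, then $Y^t_{\ba}$ does not bound a $\QQ B^4$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:odd}
Suppose that $B^t_{\ba}$ is a knot, $t$ is odd and $|t|\le9$. Then $Y^t_{\ba}$ bounds a $\QQ B^4$ if and only if either $t<0$ and $\ba\in\cS_{1a}$, or $t>0$ and $\ba\in\cS_{1a}^*$.
\end{cor}

For even $t$, the $d$-invariants of $Y^t_{\ba}$ and the lattices studied in~\cite{simone1,BS} do not depend on~$t$. One might therefore guess that $Y^t_{\ba}$ bounds a $\QQ B^4$ whenever $Y^0_{\ba}$ does. Theorem~\ref{thm:more}(3) disproves this. Its proof uses a bound on Casson--Gordon invariants in the style of Fintushel--Stern~\cite{FS}, Mati\'c~\cite{matic} and Ruberman~\cite{ruberman}.

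\subsection{$\chi$-ribbon 3-braid closures}
A link is \emph{$\chi$-slice}~\cite{DO} if it bounds a smooth surface in $B^4$ of Euler characteristic one without closed components. It is \emph{$\chi$-ribbon} if the surface can be chosen without local maxima. It is shown in~\cite{BS} that $B^{\pm1}_{\six}$ is not $\chi$-slice, so our ball for $Y^{\pm1}_{\six}$ does not come from such a surface. The same paper asks whether any non-QA link $B^t_{\ba}$ is $\chi$-slice. There are infinitely many.

\begin{thm}\label{thm:ribbon}
The non-QA links $B^{-2}_{\ba}$ with $\ba\in\cS_{2e}$, and $B^{-3}_{\ba}$ with $\ba\in\cS_{1d}$, are $\chi$-ribbon.
\end{thm}

\subsection{Summary of results and questions}
The table combines our results with Theorem~\ref{thm:known}. In its upper half $t$ is odd, and in its lower half $t$ is even. Passing to the dual string changes the sign of $t$.
\begin{center}
\begin{tabular}{|c|c|c|}
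\hline
$\ba$ & $Y^t_{\ba}$ bounds a $\QQ B^4$ & $Y^t_{\ba}$ does not\\\hline\hline
$\cS_{1a}$ & $-9\le t\le-1$ & $t\ge1$\\
$\cS_{1b}$ & $-5\le t\le1$ & \\
$\cS_{1c},\ \cS_{1d},\ \cS_{1e}$ & $-3\le t\le1$ & \\
$\six$ & $-3\le t\le3$ & \\\hline
$\cS_{2a}$ & $-4\le t\le4$ & \\
$\cS_{2b},\ \cS_{2d}$ & $-2\le t\le2$ & \\
$\cS_{2c}$ & all $t$ & \\
$\cS_{2e}$ & $-6\le t\le0$ & $t\ge2$\\\hline
\end{tabular}
\end{center}
We do not obtain a classification for all $t$. Our construction for $\cS_{1a}$ also applies to the Brieskorn spheres $\Sigma(2,3,6k+1)$, and there it recovers precisely the known cases $k\le4$.

\begin{question}
Is there a string $\ba\notin\cS_{2c}$ such that $Y^t_{\ba}$ bounds a $\QQ B^4$ for infinitely many~$t$? Is any $B^t_{\ba}$ with $|t|\ge4$ $\chi$-slice?
\end{question}

\subsection{Organisation of the Paper}
Section~\ref{sec:open} fixes conventions on open books. Section~\ref{sec:strings} recalls the sets $\cS_i$ and factorises the corresponding braids. Section~\ref{sec:obstruction} contains the obstruction, and Sections~\ref{sec:torus} and~\ref{sec:moves} contain the constructions. The results stated above are deduced in Section~\ref{sec:proofs}.

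\section{3-Braids and Open Books}\label{sec:open}

Let $T$ be an oriented torus with intersection form $\omega$, and let $\Sigma$ be the complement of a small disc about a point $p\in T$. The right-handed Dehn twist $\tau_\gamma$ acts on homology by $w\mapsto w+\omega(\gamma,w)\gamma$. Choose curves $x,y$ with $\omega(x,y)=1$, and identify $B_3$ with the mapping class group of $\Sigma$ by $\sigma_1=\tau_x$ and $\sigma_2=\tau_y$.

Put $\Delta=\sigma_1\sigma_2\sigma_1$. Conjugation by $\Delta$ exchanges $\sigma_1$ and $\sigma_2$. The boundary twist $\delta=\Delta^4$ generates the kernel of $B_3\to SL_2(\ZZ)$. The letters $u,v$ always denote non-separating curves in $\Sigma$; such curves are determined by their homology classes. We write $\sim$ for conjugacy.

The manifold $M(\phi)$ with open book $(\Sigma,\phi)$ is the double branched cover of the closure of~$\phi$. We have $M(1)=\#^2S^1\times S^2$, $M(\phi^{-1})=-M(\phi)$ and $H_1(M(\phi))=\operatorname{coker}(\phi_*-1)$. In particular,
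\begin{equation}\label{eq:order}
|H_1(M(\delta^k\tau_u^m\tau_v^n))|=|mn|\,\omega(u,v)^2,
\end{equation}
where zero means infinite order.

Inserting $\tau_\gamma^n$ into a monodromy amounts to $(-1/n)$-surgery on $\gamma$, relative to the page framing. Page-framed surgery on the binding of $M(1)$ gives $T\times S^1$, and the slope $-1/k$ on the binding is the slope $k$ on the dual knot. This yields the following description.

\begin{lem}\label{lem:T3}
$M(\delta^k\tau_{\gamma_r}^{n_r}\cdots\tau_{\gamma_1}^{n_1})$ is obtained from $T\times S^1$ by $k$-surgery on $\{p\}\times S^1$ and $(-1/n_j)$-surgery on $\gamma_j\times\{\theta_j\}$, where $\theta_1,\dots,\theta_r$ are in increasing cyclic order.\qed
\end{lem}

All our balls are built by the next lemma, whose case $r=1$ underlies~\cite{AL,simone2}.

\begin{lem}\label{lem:ball}
Let $Y$ be a $\QQ S^3$. Suppose that integral surgery on an $r$-component link in $Y$ gives the boundary of a 4-manifold $V$ with the rational homology of $\natural^rS^1\times B^3$. Then $Y$ bounds a $\QQ B^4$.
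\end{lem}

\begin{proof}
Let $W$ be the union of $V$ and the trace of the surgery. Since $H_1(V,\partial V;\QQ)\cong H^3(V;\QQ)=0$, we have $H_1(W,Y;\QQ)=0$. Hence $b_1(W)=b_3(W)=0$. The Euler characteristic of $W$ is one, so $b_2(W)=0$.
\end{proof}

Let $\mathbf{T}(m,n)$ be the torus bundle with monodromy $\tau_x^m\tau_y^n$.

\begin{thm}[\cite{simone2}]\label{thm:circles}
The bundles $\mathbf{T}(m,-m)$ with $m\ne0$, and $\mathbf{T}(-2,-2)$, bound 4-manifolds with the rational homology of $S^1\times B^3$.
\end{thm}

In the terminology of~\cite{simone2}, the former is the positive hyperbolic bundle with string $(|m|+2,2^{[|m|-1]})$, and the latter is negative parabolic. Here $2^{[j]}$ stands for $j$ copies of~$2$.

We frame closed geodesics in the flat torus $T^3$ by constant vector fields.

\begin{lem}\label{lem:two}
Suppose the classes of two disjoint closed geodesics in $T^3$ extend to a basis of $H_1(T^3)$. Then surgery on them with coefficients $-1/m$ and $-1/n$ gives $\mathbf{T}(m,n)$.
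\end{lem}

\begin{proof}
The geodesics lie in fibres of a linear torus fibration $T^3\to S^1$, and their classes form a basis for the homology of the fibre. Being disjoint, they lie in different fibres. The surgeries insert the two twists into the monodromy.
\end{proof}

\section{Dual strings and the sets $\cS_i$}\label{sec:strings}

Strings $\ba$ are considered up to cyclic reordering and reversal. The \emph{cyclic dual} of $\ba=(2^{[x_1]},3+y_1,\dots,2^{[x_m]},3+y_m)$ is $\ba^*=(3+x_1,2^{[y_1]},\dots,3+x_m,2^{[y_m]})$, and a star on a set of strings denotes the set of their cyclic duals. By~\cite[Lemma~2.3]{simone1},
\begin{equation}\label{eq:dual}
-Y^t_{\ba}=Y^{-t}_{\ba^*}.
\end{equation}

Strings $(b_1,\dots,b_r)$ and $(c_1,\dots,c_s)$ are \emph{linear duals} if they arise from the pair $(2),(2)$ by repeatedly appending a $2$ to one string and adding $1$ to the last entry of the other. The same operation performed at the beginnings of the strings also preserves linear duality. Below, the $b_i$ and $c_i$ range over linear duals, and $(b_1+1,\dots,b_r+1)$ means $(b_1+2)$ when $r=1$ (likewise for the $c_i$).
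\begin{itemize}
\item $\cS_{1a}=\{(b_1,\dots,b_r,2,c_s,\dots,c_1,2)\mid r+s\ge3\}$;
\item $\cS_{1b}=\{(b_1,\dots,b_r,2,c_s,\dots,c_1,5)\}$;
\item $\cS_{1c}=\{(b_1,\dots,b_r,3,c_s,\dots,c_1,3)\}$;
\item $\cS_{1d}=\{(b_1+1,b_2,\dots,b_{r-1},b_r+1,2,2,c_s+1,c_{s-1},\dots,c_2,c_1+1,2,2)\}$;
\item $\cS_{1e}=\{(2,3+j,2,3,3,2^{[j-1]},3,3)\mid j\ge1\}\cup\{(2,3,2,3,4,3)\}$;
\item $\cS_{2a}=\{(b_1+3,b_2,\dots,b_r,2,c_s,\dots,c_1)\}\cup\{(4,2)\}$;
\item $\cS_{2b}=\{(b_1,\dots,b_{r-1},b_r+1,2^{[j]},c_s+1,c_{s-1},\dots,c_1,3+j)\mid j\ge0\}$;
\item $\cS_{2c}=\{(b_1+1,b_2,\dots,b_{r-1},b_r+1,c_1,\dots,c_s)\}\cup\{(3)\}$;
\item $\cS_{2d}=\{(2,2+j,2,3,2^{[j-1]},3,4)\mid j\ge1\}\cup\{(2,2,2,4,4)\}$;
\item $\cS_{2e}=\{(b_1+1,b_2,\dots,b_r,2,c_s,\dots,c_2,c_1+1,2,2)\}\cup\{(2,2,2,3)\}$;
\item $\mathcal{O}=\{(6,2,2,2,6,2,2,2),\ (4,2,4,2,4,2,4,2),\ \six\}$.
\end{itemize}

\begin{remark}\label{rem:short}
The length restrictions printed in~\cite{simone1,BS} leave out $(2,4,2,2,4,2)\in\cS_{1d}$, $(2,3,2,3,2)\in\cS_{2e}$ and $(3)\in\cS_{2c}$. These strings have to be included: $Y^0_{(3)}=S^3$, and Proposition~\ref{prop:moves} provides balls for the other two. We have quoted Theorem~\ref{thm:known} with this correction. We do not reprove its necessary conditions, which enter only into the ``only if'' parts of Theorem~\ref{thm:main} and Corollary~\ref{cor:odd}.
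\end{remark}

For any string of integers, put $\beta(a_1,\dots,a_n)=\sigma_1\sigma_2^{2-a_1}\cdots\sigma_1\sigma_2^{2-a_n}$, so that $Y^t_{\ba}=M(\Delta^{2t}\beta(\ba))$. The braid relation and the identity $\sigma_1\sigma_2^2\sigma_1=\Delta^2\sigma_2^{-2}$ give
\begin{equation}\label{eq:blow}
\beta(a,1,b)=\beta(a-1,b-1),\qquad \beta(a,0,b)=\Delta^2\beta(a+b).
\end{equation}
Applying the first identity $j$ times and then the second, we get
\begin{equation}\label{eq:neg}
\beta(a,-j,b)=\Delta^2\beta(a+1,2^{[j-1]},b+1)\qquad(j\ge1).
\end{equation}

\begin{lem}\label{lem:factor}
For $\ba$ in each of the following sets, $\beta(\ba)$ is conjugate to the stated braid for some curves $u,v$ with $\omega(u,v)\ne0$. In the case of $\cS_{1e}$, we have $|\omega(u,v)|=2$.
\[
\begin{array}{ll@{\qquad\quad}ll}
\cS_{1a}: & \Delta^2\tau_u^{-1}\tau_v^{-1} & \cS_{2a}: & \tau_u^{-1}\tau_v\\[2pt]
\cS_{1b}: & \Delta^2\tau_u^{-1}\tau_v^{-4} & \cS_{2b}: & \tau_u^{j+2}\tau_v^{-j-2}\\[2pt]
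\cS_{1c}: & \Delta^2\tau_u^{-2}\tau_v^{-2} & \cS_{2e}: & \tau_u^{-1}\tau_v^{4}\\[2pt]
\cS_{1d}: & \Delta^{-2}\tau_u^{4}\tau_v^{4} & \cS_{1e}: & \Delta^2\tau_u^{-j-2}\tau_v^{-2}\tau_u^{j+1}\tau_v^{-2}
\end{array}
\]
\end{lem}

\begin{proof}
By~\eqref{eq:blow} and induction, $\beta(b_1,\dots,b_r,1,c_s,\dots,c_1,1)=\beta(1,1,1)=\Delta^2$. Hence, with $g=\beta(b_1,\dots,b_r,1)$, $u=g(y)$ and $v=y$,
\begin{equation}\label{eq:two}
\beta(b_1,\dots,b_r,1-m,c_s,\dots,c_1,1-n)=\Delta^2g\sigma_2^mg^{-1}\sigma_2^n=\Delta^2\tau_u^m\tau_v^n.
\end{equation}
This settles $\cS_{1a}$, $\cS_{1b}$ and $\cS_{1c}$. Combined with~\eqref{eq:neg}, it settles $\cS_{1d}$, $\cS_{2b}$ and $\cS_{2e}$; note that $\beta(2,2,2,3)=\sigma_1^4\sigma_2^{-1}$. For $\cS_{2a}$, take $(m,n)=(-1,1)$ and the linear duals $(b_1+1,b_2,\dots,b_r)$, $(2,c_1,\dots,c_s)$, or the pair $(2),(2)$, and use~\eqref{eq:blow}.

For $\ba\in\cS_{1e}$, where $j=0$ corresponds to $(2,3,2,3,4,3)$, we have
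\[
\Delta^2\beta(\ba)=\beta(2,3+j,2,3)\,\beta(2,-j,2,3).
\]
Apply~\eqref{eq:two} to both factors. Here $u=\sigma_1^2\sigma_2(y)=2x+y$, so $\omega(u,v)=2$. In the other cases, $\omega(u,v)\ne0$ by~\eqref{eq:order}, since $Y^t_{\ba}$ is a $\QQ S^3$.
\end{proof}

The strings in $\cS_{2d}\cup\{\six\}$ involve three curves. Define
\[
\Phi(n_1,n_2,n_3)=\tau_{\gamma_3}^{n_3}\tau_{\gamma_2}^{n_2}\tau_{\gamma_1}^{n_1},\qquad \gamma_1=x,\quad\gamma_2=x+3y,\quad\gamma_3=-2x-3y.
\]

\begin{lem}\label{lem:factor3}
We have $\Phi(2,2,2)\sim\Delta^2\beta(\six)$. For each $\ba\in\cS_{2d}$, there is $m\ge1$ such that $\Phi(1,m,-m)\sim\beta(\ba)$.
\end{lem}

\begin{proof}
The braid $\epsilon=\sigma_1\sigma_2^3$ sends $\gamma_{i+1}$ to $\gamma_i$ for $i\in\ZZ/3$. So $\epsilon^3$ acts trivially on homology, and comparing exponent sums gives $\epsilon^3=\delta$. Therefore $\Phi(n_1,n_2,n_3)=\delta^{-1}\epsilon\sigma_1^{n_3}\epsilon\sigma_1^{n_2}\epsilon\sigma_1^{n_1}$. Exchanging $\sigma_1$ with $\sigma_2$ and permuting cyclically, we find
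\[
\Phi(n_1,n_2,n_3)\sim\delta^{-1}\beta(2,2,1-n_3,2,2,1-n_2,2,2,1-n_1).
\]
For $(2,2,2)$, apply~\eqref{eq:neg} to the three entries equal to $-1$. For $(1,j+1,-j-1)$ with $j\ge0$, the string is a cyclic reordering of $(2,2+j,2,2,-j,2,2,0,2)$. Removing the entries $0$ and $-j$ by~\eqref{eq:blow} and~\eqref{eq:neg} produces a factor $\Delta^4=\delta$ and the $j$th string of $\cS_{2d}$.
\end{proof}

\section{The Signature Obstruction}\label{sec:obstruction}

Let $Z$ be a compact oriented 4-manifold and $\chi\colon H_1(Z)\to U(1)$ a character. Write $\sigma_\chi(Z)$ for the signature of the Hermitian form on $H_2(Z;\CC_\chi)$. The difference
\[
\rho(\partial Z,\chi)=\sigma_\chi(Z)-\sigma(Z)
\]
depends only on $\partial Z$ and the restriction of $\chi$ to it~\cite{APS,CG}.

\subsection{A bound for rational homology balls}
The use of instantons to bound $\rho$ goes back to~\cite{FS,matic,ruberman}. We must allow both arbitrary torsion in the homology of the ball and characters of even order, so we include a proof. It counts reducible connections with signs, as in~\cite{don1}.

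We use the following result from~\cite[Section~3]{don1}. Let $E$ be a $U(2)$-bundle over a closed oriented 4-manifold, with arbitrary fundamental group and a fixed homology orientation. Then the determinant line of the anti-self-duality operator has orientations invariant under all gauge transformations of determinant one. An ordered splitting $E=L_1\oplus L_2$ selects an orientation, by means of the complex structure on $\operatorname{Hom}(L_1,L_2)$. The orientations selected by $L_1\oplus L_2$ and $L_1'\oplus L_2'$ differ by the sign $(-1)^{(c_1(L_1)-c_1(L_1'))^2}$.

\begin{thm}\label{thm:CG}
Let $W$ be a smooth $\QQ B^4$ with boundary $Y$, and let $\chi\colon H_1(W)\to U(1)$ be a character with $H_*(Y;\CC_\chi)=0$. Then $\rho(Y,\chi)=\pm1$.
\end{thm}

\begin{proof}
Let $\chi'$ be any character of $H_1(W)$ that agrees with $\chi$ on $Y$. Its twisted Betti numbers satisfy $b_0=b_4=0$ and $b_1=b_3$. Thus $b_2^++b_2^--2b_1=1$ and $b_2^+-b_2^-=\rho(Y,\chi)$. So $\rho(Y,\chi)$ is odd, and
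\begin{equation}\label{eq:index}
b_1-b_2^+=d,\qquad\text{where } d=-\tfrac12\bigl(1+\rho(Y,\chi)\bigr).
\end{equation}
Suppose the theorem fails. Reversing the orientation if necessary, we may assume $d\ge1$.

\emph{The moduli space.} Attach a cylindrical end to $W$, and let $A_0$ be the flat connection on $E=\underline{\CC}\oplus L$ with holonomy $1\oplus\chi$. Consider the connections $A_0+a$, where $a$ is an $\mathfrak{su}(E)$-valued form in a Sobolev space with a small exponential weight. Let $\mathcal{B}$ be their quotient by the determinant-one gauge transformations that tend to the identity along the end. This is a connected Hilbert manifold. Since $H^1(Y;\RR\oplus\CC_\chi)=0$, the self-dual curvature $F^+$ is a Fredholm section over $\mathcal{B}$; see~\cite[Chapters~3 and~4]{don2}. Conjugation by $\operatorname{diag}(1,z)$ defines a circle action for which $F^+$ is equivariant. The action is free away from its fixed points, which are the connections that split compatibly with $\underline{\CC}\oplus L$ at infinity.

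The Chern--Weil integral vanishes on $\mathcal{B}$, so the zero set $\mathcal{M}$ of $F^+$ consists of flat connections. Holonomy identifies $\mathcal{M}$ with an open and closed subset of the space of homomorphisms $\pi_1(W)\to U(2)$ that have determinant $\chi$ and equal $1\oplus\chi$ on $\pi_1(Y)$. Hence $\mathcal{M}$ is compact.

The fixed points in $\mathcal{M}$ have holonomy $\xi\oplus\xi^{-1}\chi$, where $\xi$ is a character trivial on $Y$. There are finitely many of them, and $A_0$ is one. At each, the linearisation splits into two summands. The summand with real coefficients is an isomorphism, because $W$ is a $\QQ B^4$. The other has coefficients in $\CC_{\chi\xi^{-2}}$. It is complex linear of complex index $d$ by~\eqref{eq:index}, and the circle acts on it with weight one.

\emph{Orientations.} Cut off along the end and glue to the fixed connection $A_0$ on $-W$. By excision~\cite[Section~5.4]{don2}, the determinant line over compact subsets of $\mathcal{B}$ is the pull-back of the determinant line for the closed manifold $W\cup-W$, tensored with a fixed line. At split connections, this identification respects the real and complex summands. A fixed point in $\mathcal{M}$ gives a splitting over $W\cup-W$ whose first summand is flat, and so has torsion Chern class. By the result quoted above, the determinant line over $\mathcal{B}$ has an orientation that agrees with the complex orientation at every fixed point in $\mathcal{M}$.

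\emph{The count.} Near each fixed point in $\mathcal{M}$, add to $F^+$ a small complex linear map of finite rank, cut off by an invariant function, so that the linearisation becomes surjective. This is possible because $d>0$, and it does not alter the section on the fixed locus. Elsewhere the action is free, so a further small equivariant perturbation achieves transversality. Fredholm maps are locally proper, so this can be done in a neighbourhood of $\mathcal{M}$ while keeping the zero set compact.

We obtain a closed oriented $2d$-manifold with a circle action that is free outside a finite non-empty set. At each point of this set, the action is modelled on scalar multiplication on $\CC^d$ with the complex orientation. Remove balls about these points and divide by the circle. The result is an oriented null-cobordism of a non-empty union of identically oriented copies of $\mathbb{CP}^{d-1}$, over which their Hopf bundles extend. Evaluating $c_1^{d-1}$ on the boundary gives a contradiction.
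\end{proof}

\subsection{A signature computation}

\begin{prop}\label{prop:noball}
If $\omega(u,v)\ne0$ and $k\ge1$, then $Y=M(\delta^{-k}\tau_u\tau_v^{-4})$ does not bound a $\QQ B^4$.
\end{prop}

\begin{proof}
We may assume that $u=x$. Put $q=\omega(u,v)$, and let $2^\nu$ be the largest power of $2$ dividing $q$. Choose a primitive $2^{\nu+1}$th root of unity $\eta$ with non-positive real part. Define a character of $H_1(\Sigma)$ by $\chi(x)=1$ and $\chi(y)=\eta$. Then $\chi(v)=\eta^q=-1$.

Recall that $\frac14$-surgery on a knot is $1$-surgery on its $(2,1)$-cable~\cite{gordon}. Thus $Y=\partial Z$, where $Z$ is obtained from $\Sigma\times D^2$ by attaching 2-handles as follows:
\begin{itemize}
\item along $u$ with framing $-1$, and along $k$ parallel copies of $\partial\Sigma$ with framing $+1$, all in a single page;
\item along the $(2,1)$-cable of $v$ with framing $+1$, in a page-framed neighbourhood $U$ of a copy of $v$ on another page.
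\end{itemize}
The character $\chi$ kills the attaching circles, so it extends over $Z$. The classes $u$ and $2v$ are linearly independent, so $H_2(Z;\QQ)$ is spanned by the $k$ handles along $\partial\Sigma$. Hence $\sigma(Z)=k$.

Write $Z=Z_1\cup_UZ_2$, where $Z_2$ is $U\times[0,1]$ together with the last handle. Since $\chi(v)=-1$, the solid torus $U$ is acyclic over $\CC_\chi$. So the twisted homology of $Z$ is the orthogonal sum of those of $Z_1$ and $Z_2$.

The double cover of $Z_2$ has two 2-handles, attached along the $(2,2)$-cable with framings $0$ and linking number $1$. Its anti-invariant homology is generated by the difference of these handles, which has square $-2$. Thus $\sigma_\chi(Z_2)=-1$.

The group $H_1(\Sigma;\CC_\chi)\cong\CC$ is generated by $[u]$, and the Fox derivatives of $xyx^{-1}y^{-1}$ give $[\partial\Sigma]=(1-\eta)[u]$. So the twisted homology of $Z_1$ is concentrated in degree two, where it is the hyperplane
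\[
\{z\in\CC^{k+1}\mid z_0+(1-\eta)(z_1+\dots+z_k)=0\}.
\]
Each class is represented by cores of the handles together with a 2-chain in the page. Pushing it into a neighbouring page shows that its square is $-|z_0|^2+|z_1|^2+\dots+|z_k|^2$. For this form on $\CC^{k+1}$, the hyperplane is the orthogonal complement of a vector of square $k|1-\eta|^2-1>0$. The form on the hyperplane is therefore non-degenerate, of signature $k-2$.

We conclude that $H_*(Y;\CC_\chi)=0$ and
\[
\rho(Y,\chi)=(k-2)-1-k=-3.
\]

Now suppose that $Y$ bounds a $\QQ B^4$, say $W$. Modulo $2$, the monodromy acts as $\tau_u$, so the 2-primary part of $H_1(Y)$ is cyclic. By~\eqref{eq:order}, its order is $2^{2\nu+2}$. The kernel of $H_1(Y)\to H_1(W)$ has order $\sqrt{|H_1(Y)|}$, so its 2-primary part consists of multiples of $2^{\nu+1}$. Hence $\chi$ vanishes on this kernel and extends to $H_1(W)$. This contradicts Theorem~\ref{thm:CG}.
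\end{proof}

\section{Surgeries on the 3-Torus}\label{sec:torus}

In Lemma~\ref{lem:T3} with $k=\pm1$, the surgery on $\{p\}\times S^1$ can be cancelled by an opposite surgery on a parallel circle. This is an annulus twist (cf.~\cite{osoinach}), and its only effect is to displace the curves $\gamma_j$. We will choose the second circle so that the displaced curves become simple.

Let $T^3\to T$ be a linear circle fibration, whose fibres we call \emph{vertical}. Let $S$ be a section over $T\setminus\{p,p'\}$ that winds once around the fibre along a small circle about $p$. It then winds once in the opposite direction about $p'$. Let $\gamma_1,\dots,\gamma_r\subset T\setminus\{p,p'\}$ be closed geodesics. Lift them to vertical translates of $S$, taken in increasing cyclic order, and frame the lifts by the vertical vector field. Denote by $N$ the result of $(-1/n_j)$-surgery on these lifts.

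\begin{lem}\label{lem:annulus}
Both manifolds $M(\delta^{\pm1}\tau_{\gamma_r}^{n_r}\cdots\tau_{\gamma_1}^{n_1})$ are related to $N$ by an integral surgery on a knot.
\end{lem}

\begin{proof}
The translates of $S$ trivialise the fibration away from $p$ and $p'$. In this trivialisation, $T^3$ is obtained from $T\times S^1$ by surgery on $\{p,p'\}\times S^1$ with coefficients $1$ and $-1$ in some order. Undo either of these surgeries and apply Lemma~\ref{lem:T3}.
\end{proof}

Vertical isotopies preserve the vertical framing. On a non-vertical geodesic, this framing is the constant one.

\subsection{Two curves}
Take $T^3=T\times\RR/\ZZ$, and let $u,v\subset T$ be transverse geodesics. Parametrise $u$ by $s\in\RR/\ZZ$ with constant speed, so that $s=0$ is not on $v$. Let $p,p'$ be the ends of a short arc that crosses $u$ at $s=0$ and misses $v$. Let $S$ be horizontal outside a thin neighbourhood of this arc, and let it climb one full turn as $u$ crosses the arc.

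A lift of $v$ is then a horizontal geodesic. A lift of $u$ has constant height $\theta$, apart from a steep ramp at $s=0$. By \emph{straightening} this lift, we mean interpolating linearly between its height function and the function $\theta+s-\frac12$. The result is a geodesic in the class $(u,1)$. The classes $(u,1)$ and $(v,0)$ extend to a basis of $H_1(T^3)$, because $v$ is primitive.

\begin{prop}\label{prop:two}
Suppose $\omega(u,v)\ne0$, and either $m=-n\ne0$ or $m=n=-2$. Then $M(\delta^{\pm1}\tau_u^m\tau_v^n)$ bounds a $\QQ B^4$.
\end{prop}

\begin{proof}
Lift $u$ at height $\frac12$ and $v$ at height $0$. During the straightening, the height of $u$ stays in $(0,1)$ at all points over $v$, so the straightening is an isotopy of the link. By Lemma~\ref{lem:two}, $N=\mathbf{T}(m,n)$. Now apply Lemma~\ref{lem:annulus}, Theorem~\ref{thm:circles} and Lemma~\ref{lem:ball}.
\end{proof}

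\subsection{Woven curves}
With more curves, straightening can make the components collide. Stopping just before the collision produces links of the following kind.

Let $F\subset T^3$ be a linear torus transverse to the vertical direction and co-oriented upwards, with intersection form $\omega_F$. Let $\gamma_j$, $j\in\ZZ/r$, be closed geodesics in $F$ without triple points. Suppose that $\gamma_j$ meets $\gamma_{j+1}$ exactly once, and that there are no other intersections. The associated \emph{weave} is the link obtained by a small vertical perturbation that makes $\gamma_{j+1}$ pass over $\gamma_j$ for all $j$.

\begin{lem}\label{lem:weave}
Let $N$ be the result of $(-1/n_j)$-surgery on a weave with $r\in\{3,4\}$, and let $w=[\gamma_1]\in H_1(F)$. Suppose there are a homomorphism $h\colon H_1(F)\to\QQ$ with $h(w)=0$, and rational numbers $l_j$, not all zero, such that
\begin{equation}\label{eq:weave}
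l_j=h(\gamma_j)+\omega_F(\gamma_{j+1},\gamma_j)\,n_{j+1}l_{j+1}\ \text{ for all }j,\qquad \sum_j\omega_F(\gamma_j,w)\,n_jl_j=0.
\end{equation}
Then an integral surgery on a knot in $N$ gives $\#^2S^1\times S^2$.
\end{lem}

\begin{proof}
Let $F'$ be a parallel copy of $F$ that misses the weave. Perform surgery on a curve in $F'$ of class $w$, with the surface framing. This gives $N'\#(S^1\times S^2)$, where $N'$ is obtained from $F\times[0,1]$ by filling both ends along $w$ and performing the surgeries on the weave. We show that $N'=S^1\times S^2$.

Filling the ends of $F\times[0,1]$ gives $S^1\times S^2$. Its spheres are the capped-off vertical annuli over the geodesics of class $w$. The curves $\gamma_2$ and $\gamma_r$ meet each sphere once, transversely, so their exterior is an annulus bundle over the circle. The remaining curves are $\gamma_1$ and, if $r=4$, the parallel curve $\gamma_3$. Each passes over one of $\gamma_2,\gamma_r$ and under the other. It is therefore the core of an annulus fibre, framed by that fibre. Surgery on it changes the monodromy by Dehn twists, and the total space remains $T^2\times[0,1]$. Hence $N'$ is a union of two solid tori, and it suffices to show that $b_1(N')>0$.

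The first homology of the exterior of the weave in $F\times[0,1]$ is the direct sum of $H_1(F\times\{1\})$ and the free abelian group on the meridians $\mu_j$. A curve $\gamma$ is homologous to its projection to $F\times\{1\}$ plus one term $\pm\mu_j$ for each crossing at which it passes under $\gamma_j$. The sign is the local intersection number of $\gamma_j$ with $\gamma$.

Extend $h$ by $\mu_j\mapsto n_jl_j$. By~\eqref{eq:weave}, the longitude $\lambda_j$ maps to $l_j$, so the surgery slope $n_j\lambda_j-\mu_j$ maps to zero. The copies of $w$ in both ends also map to zero. We obtain a non-zero homomorphism $H_1(N')\to\QQ$.
\end{proof}

\begin{prop}\label{prop:three}
If $n_1,n_2,n_3$ are non-zero integers with $n_1=1+\frac1{n_2}+\frac1{n_3}$, then $M(\delta^{\pm1}\Phi(n_1,n_2,n_3))$ bounds a $\QQ B^4$, provided that it is a $\QQ S^3$.
\end{prop}

\begin{proof}
Let $\zeta=e^{2\pi i/3}$ and $T=\CC/\ZZ[\zeta]$. Take $T^3$ to be the quotient of $\CC\times\RR$ by the lattice generated by $(1,1)$, $(\zeta,1)$ and $(\zeta^2,1)$. The vertical circles have length $3$.

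View $T$ as the regular hexagon $H$ centred at $0$ with opposite sides identified. Its vertices give two points $p,p'\in T$, and the midpoints of its sides are $o_j=\frac12e^{\pi ij/3}$, $j\in\ZZ/6$. Let $e_j$ be the chord from $o_{j-1}$ to $o_{j+1}$. For $j\in\ZZ/3$, the chords $e_{2j}$ and $e_{2j+3}$ form a closed geodesic $\gamma_j$ in the class $\sqrt{-3}\,\zeta^j$. In the positive basis $x=\gamma_1$, $y=(\gamma_2-\gamma_1)/3$ of $\ZZ[\zeta]$, these are the curves used to define $\Phi$. They cross at the three midpoints and at the six points $e_j\cap e_{j+1}$, and nowhere else.

Consider the lattice translates of $H\times\{0\}$. Across the side with midpoint $o_j$, the neighbouring hexagon lies one unit higher if $j$ is even, and one unit lower if $j$ is odd. Join such neighbours by steep ramps that are at half height over the sides. Around each vertex, the three steps add up to one full vertical turn. This defines a section $S$ as in Lemma~\ref{lem:annulus}. Lift $\gamma_j$ to the translate of $S$ by $j$ units upwards.

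The height of each lift alternates between two consecutive integers, with the even chord higher than the odd one. Interpolate linearly to the constant function halfway between them. Even chords descend by $\frac12$, odd chords ascend by $\frac12$, and the points over the midpoints do not move. Over $H$, the chord $e_{2j}\subset\gamma_j$ starts at height $j$ modulo $3$. It crosses two other chords:
\begin{itemize}
\item $e_{2j-1}\subset\gamma_{j+1}$ starts at height $j+1$, and its height above $e_{2j}$ grows from $1$ to $2$;
\item $e_{2j+1}\subset\gamma_{j-1}$ starts at height $j-1$, and reaches $e_{2j}$ from below at the last moment.
\end{itemize}
The limiting curves are geodesics in the image $F$ of $\CC\times\{\frac12\}$. We have $H_1(F)=\sqrt{-3}\,\ZZ[\zeta]$, so $\omega_F(\gamma_j,\gamma_{j+1})=1$ and $\gamma_1+\gamma_2+\gamma_3=0$. Stopping just before the last moment, we see that the lifts form a weave.

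Now set
\[
(l_1,l_2,l_3)=\Bigl(-1,\frac1{n_2},\frac1{n_3}\Bigr),\qquad \bigl(h(\gamma_1),h(\gamma_2),h(\gamma_3)\bigr)=\Bigl(0,\ 1+\frac1{n_2},\ \frac1{n_3}-n_1\Bigr).
\]
The three values of $h$ sum to zero by hypothesis, so $h$ is well defined. The equations~\eqref{eq:weave} read $l_j=h(\gamma_j)-n_{j+1}l_{j+1}$ and $n_2l_2=n_3l_3$, and they hold. Lemmas~\ref{lem:annulus}, \ref{lem:weave} and~\ref{lem:ball} finish the proof.
\end{proof}

\begin{prop}\label{prop:four}
If $|\omega(u,v)|=2$ and $m+n=-1$, then $M(\delta^{\pm1}\tau_u^m\tau_v^{-2}\tau_u^n\tau_v^{-2})$ bounds a $\QQ B^4$, provided that it is a $\QQ S^3$.
\end{prop}

\begin{proof}
Use the section $S$ from Proposition~\ref{prop:two}, arranging that $u$ crosses $v$ at $s=\frac14$ and $s=\frac34$. Let $\gamma_1,\gamma_3$ be lifts of $u$ and $\gamma_2,\gamma_4$ lifts of $v$, with $\gamma_j$ at height $j/4$. Put $(n_1,n_2,n_3,n_4)=(n,-2,m,-2)$, which gives the required monodromy up to conjugation.

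Straighten $\gamma_1$ and $\gamma_3$ simultaneously. They descend by $\frac14$ at $s=\frac14$ and ascend by $\frac14$ at $s=\frac34$. So for odd $j$, the curve $\gamma_j$ reaches $\gamma_{j-1}$ from above and $\gamma_{j+1}$ from below, both at the last moment. The limiting geodesics lie in one linear torus $F$, whose homology has the basis $(u,1),(v,0)$. Hence the lifts form a weave.

Orient $v$ so that $\omega_F(\gamma_2,\gamma_1)=1$. The equations~\eqref{eq:weave} become
\[
l_1=-2l_2,\quad l_2=h(\gamma_2)-ml_3,\quad l_3=-2l_4,\quad l_4=h(\gamma_2)-nl_1,\quad l_2+l_4=0.
\]
Since $m+n=-1$, they are solved by $(l_1,l_2,l_3,l_4)=(-2,1,2,-1)$ and $h(\gamma_2)=1+2m$. We conclude as in the previous proof.
\end{proof}

\section{Band Moves and Hopf Plumbing}\label{sec:moves}

We now give moves that remove a single factor $\delta^k\tau_v^n$ from an arbitrary monodromy.

\begin{lem}\label{lem:band}
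Let $\psi\in B_3$, and let $g$ be one of $\tau_v^{\pm1}$, $\tau_v^{\pm4}$ and $(\delta\tau_v^{-4})^{\pm1}$. Then one band move turns the closure of $\psi g$ into the closure of $\psi$.
\end{lem}

\begin{proof}
After conjugating, we may assume that $\tau_v=\sigma_1$. The claim is clear for $\sigma_1^{\pm1}$. Note that $\delta\sigma_1^{-4}=(\sigma_2\sigma_1^2\sigma_2)^2$. So in the remaining cases, two strands of $g$ are vertical and the third is a helix with two turns, lying on a vertical cylinder that encloses one or both of them.

Attach a band in this cylinder along a vertical arc joining the two turns. The helix becomes a single embedded arc in the cylinder, with the same endpoints and with winding number zero. Such an arc is isotopic to a vertical one.
\end{proof}

The next lemma is a form of Fickle's construction~\cite{fickle} (see also~\cite{ET}), rephrased in terms of open books.

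\begin{lem}\label{lem:fickle}
For any $\psi\in B_3$, the manifolds $M(\psi(\delta^2\tau_v)^{\pm1})$ are related to $M(\psi)$ by an integral surgery on a knot.
\end{lem}

\begin{proof}
By orientation reversal, it suffices to treat the positive exponent. Choose a proper arc $\alpha\subset\Sigma$ whose complement is an annulus with core $v$. Plumb a negative Hopf band, with core $v'$, along $\alpha$ to the open book $(\Sigma,\psi\tau_v^2)$. The new page $P$ is a torus with two boundary components $\partial_1,\partial_2$. Let $N$ be the manifold with open book $(P,\psi\tau_v^2\tau_{v'}^{-1}\tau_{\partial_1}^2)$.

Capping off $\partial_2$ is an integral surgery on that binding component. It makes $v'$ isotopic to $v$, and so it turns $N$ into $M(\psi\tau_v\delta^2)$.

On the other hand, $N$ is the $(-\frac12)$-surgery on $\partial_1\subset M(\psi\tau_v^2)$, relative to the page framing. In $P$, the curve $\partial_1$ is isotopic to a band sum of $v$ and $v'$ along an arc in $\Sigma$. The curve $v'$ bounds a disc that meets $\Sigma$ only in $\alpha$, and its page framing is $+1$ relative to this disc. Hence $\partial_1$ is isotopic to $v$, and its page framing exceeds that of $v$ by one. So $N$ is the $\frac12$-surgery on $v$, which is $M(\psi)$.
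\end{proof}

Put $K(1)=\{0,2\}$, $K(4)=\{0,-1\}$ and $K(-n)=-K(n)$.

\begin{prop}\label{prop:moves}
Let $m,n\in\{\pm1,\pm4\}$ and $\omega(u,v)\ne0$. Then $M(\delta^k\tau_u^m\tau_v^n)$ bounds a $\QQ B^4$ if either $k\in K(m)+K(n)$, or $m=\pm1$ and $k\in m+K(n)$.
\end{prop}

\begin{proof}
A band move lifts to an integral surgery on the double branched cover. So by Lemmas~\ref{lem:band} and~\ref{lem:fickle}, one integral surgery removes a factor $\delta^j\tau_v^n$ whenever $j\in K(n)$. In the first case, two such surgeries lead to $M(1)=\#^2S^1\times S^2$. In the second, one surgery leads to $M((\delta\tau_u)^{\pm1})$, which is $\mathbf{T}(1,-1)$ by Lemmas~\ref{lem:T3} and~\ref{lem:two}. Apply Lemma~\ref{lem:ball} and Theorem~\ref{thm:circles}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

We begin by translating the constructions into statements about strings, using Lemmas~\ref{lem:factor} and~\ref{lem:factor3} and the identity $Y^t_{\ba}=M(\Delta^{2t}\beta(\ba))$. In each row below, $Y^t_{\ba}$ bounds a $\QQ B^4$ for the listed values of $k$.
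\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\ba$ & $t$ & monodromy & $k$ & Proposition\\\hline\hline
$\cS_{1a}$ & $2k-1$ & $\delta^k\tau_u^{-1}\tau_v^{-1}$ & $-4,\dots,0$ & \ref{prop:moves}\\
$\cS_{1b}$ & $2k-1$ & $\delta^k\tau_u^{-1}\tau_v^{-4}$ & $-2,\dots,1$ & \ref{prop:moves}\\
$\cS_{1c}$ & $2k-1$ & $\delta^k\tau_u^{-2}\tau_v^{-2}$ & $\pm1$ & \ref{prop:two}\\
$\cS_{1d}$ & $2k+1$ & $\delta^k\tau_u^{4}\tau_v^{4}$ & $-2,-1,0$ & \ref{prop:moves}\\
$\cS_{1e}$ & $2k-1$ & $\delta^k\tau_u^{-j-2}\tau_v^{-2}\tau_u^{j+1}\tau_v^{-2}$ & $\pm1$ & \ref{prop:four}\\
$\six$ & $2k+1$ & $\delta^k\Phi(2,2,2)$ & $\pm1$ & \ref{prop:three}\\\hline
$\cS_{2a}$ & $2k$ & $\delta^k\tau_u^{-1}\tau_v$ & $-2,\dots,2$ & \ref{prop:moves}\\
$\cS_{2b}$ & $2k$ & $\delta^k\tau_u^{j+2}\tau_v^{-j-2}$ & $\pm1$ & \ref{prop:two}\\
$\cS_{2d}$ & $2k$ & $\delta^k\Phi(1,m,-m)$ & $\pm1$ & \ref{prop:three}\\
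$\cS_{2e}$ & $2k$ & $\delta^k\tau_u^{-1}\tau_v^{4}$ & $-3,\dots,0$ & \ref{prop:moves}\\\hline
\end{tabular}
\end{center}
In particular, $Y^{-1}_{\six}$ and $Y^3_{\six}$ bound $\QQ B^4$s. Since $\six^*=\six$, so do $Y^1_{\six}$ and $Y^{-3}_{\six}$, by~\eqref{eq:dual}.

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Parts (1) and (2) can now be read from the table. For (3), let $\ba\in\cS_{2e}$ and $k\ge1$. Then $-Y^{2k}_{\ba}=M(\delta^{-k}\tau_u\tau_v^{-4})$, and Proposition~\ref{prop:noball} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:dual}, (1) is equivalent to (2), and (3) is equivalent to~(4). Part (1) follows from Theorem~\ref{thm:known}(2) and the ball just found for $Y^{-1}_{\six}$.

We prove (4). By the table and Theorem~\ref{thm:known}(1), $Y^2_{\ba}$ bounds a $\QQ B^4$ for $\ba\in\cS_2\setminus\cS_{2e}$, and $Y^{-2}_{\ba}$ does so for all $\ba\in\cS_2$. By~\eqref{eq:dual}, the latter means that $Y^2_{\ba}$ bounds a $\QQ B^4$ for all $\ba\in\cS_2^*$. Conversely, suppose that $Y^2_{\ba}$ bounds a $\QQ B^4$. Then $\ba\in\cS_2\cup\cS_2^*$ by Theorem~\ref{thm:known}(3), and $\ba\notin\cS_{2e}$ by Theorem~\ref{thm:more}(3).
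\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
The ``if'' direction follows from the table and~\eqref{eq:dual}. For the converse, note that $\beta(\ba)$ is a pure braid for $\ba\in\mathcal{O}$. By Lemma~\ref{lem:factor}, it is pure or induces a transposition for $\ba\in\cS_1\setminus\cS_{1a}$. So none of these strings, or their duals, gives a knot. Now apply Theorem~\ref{thm:known}(3) to both $Y^t_{\ba}$ and $Y^{-t}_{\ba^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ribbon}]
By Lemma~\ref{lem:factor}, the links in question are the closures of $\tau_u^{-1}(\delta^{-1}\tau_v^4)$ and $(\delta^{-1}\tau_u^4)(\delta^{-1}\tau_v^4)$, respectively. By Lemma~\ref{lem:band}, two band moves turn each of them into the three-component unlink. Capping off with three discs gives a surface of Euler characteristic one, without closed components or local maxima.
\end{proof}

\end{document}
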